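\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\K}{\mathsf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\Vgr}{\mathcal V^{\mathrm{gr}}}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Finitely presented graded algebras]{Finitely presented graded algebras\\ an intrinsic characterisation of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the Leavitt path algebras of finite graphs without reference to a graph. Let $A$ be a unital $\Z$-graded complex $*$-algebra with a positive definite involution. We prove that $A$ is finitely presented and has a locally finite-dimensional zero component if and only if it is graded $*$-isomorphic to the Leavitt path algebra of a finite graph with integer edge degrees and no closed path of degree zero. Every such algebra therefore contains a free subalgebra or has integer Gelfand--Kirillov dimension, and its monoid of graded projective modules decides which case occurs and gives the dimension. We deduce a characterisation of the $C^*$-algebras of finite graphs. We also show that graded isomorphism is undecidable for Leavitt path algebras of finite hypergraphs with integer degrees.
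\end{abstract}

\maketitle

\section{Introduction}

For a unital $\Z$-graded algebra $A$, the isomorphism classes of finitely generated graded projective modules form a monoid $\Vgr(A)$, on which $\Z$ acts by shifts. When $A$ is the Leavitt path algebra $L_\K(E)$ of a finite graph, this is the \emph{talented monoid}
\[
T_E=\Big\langle\, v(i),\ v\in E^0,\ i\in\Z \ \Big|\ v(i)=\sum_{s(e)=v} r(e)(i+1)\text{ for $v$ not a sink}\,\Big\rangle
\]
(see \cite{ahls,hazli}). Hazrat, Sebandal and Vilela \cite{hsv} proved that the composition factors of $T_E$ detect whether $L_\K(E)$ has finite Gelfand--Kirillov (GK) dimension, and that $T_E$ determines this dimension.

Their work was part of the programme of classifying Leavitt path algebras by graded $K$-theory. Bilich and Dor-On \cite{bd} have since shown that the talented monoid is not a complete invariant. For essential graphs, graded Morita equivalence is the same as conjugacy of the edge shifts. So once an algebra is known to come from a graph, the graph can be recovered up to conjugacy.

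All of these results start from a graph, and they leave a basic question open: which graded algebras do they apply to? Leavitt path algebras of essential graphs are corner skew Laurent polynomial rings over ultramatricial algebras \cite{aggp}, but many other algebras are of this form too. Ara and Pardo \cite{arapar} showed that the graded Grothendieck group determines a Leavitt path algebra up to a locally inner twist of this structure. Va\v{s} \cite{vas} determined which graded matrix algebras over a field are Leavitt path algebras. We know of no earlier criterion in terms of finiteness properties of the algebra alone.

We give such a criterion for complex $*$-algebras. Allow the edges of a graph to have arbitrary integer degrees, and call the graph \emph{nondegenerate} if no closed path has degree zero. The usual grading is the case where all edges have degree one. Our main result, Theorem~\ref{main}, is the following.

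\begin{quote}
\emph{A unital $\Z$-graded complex $*$-algebra $A$ with a positive definite involution is graded $*$-isomorphic to the Leavitt path algebra of a finite nondegenerate graph if and only if $A$ is finitely presented and $A_0$ is locally finite.}
\end{quote}

No regularity, homological condition or commutative subalgebra is assumed. The Cuntz--Krieger relations are forced by the two finiteness conditions. As a consequence, the results of \cite{hsv} hold for this whole abstract class, with $\Vgr(A)$ in place of $T_E$. In particular no algebra in the class has intermediate growth or non-integer GK-dimension (Theorem~\ref{growth}). The monoid also tells us when the usual grading can be used, and then \cite{bd} applies (Corollary~\ref{standard}). Corollary~\ref{cstar} is the corresponding characterisation of graph $C^*$-algebras.

Neither finiteness condition can be dropped (Example~\ref{sharp}). In fact there can be no effective graded classification once local finiteness is given up. We show that graded isomorphism is undecidable already for Bergman's universal algebras, that is, for Leavitt path algebras of finite hypergraphs (Theorem~\ref{undec}).

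The first step of the proof is an analogue for algebras of a theorem of Bieri and Strebel \cite{bs}, which says that a finitely presented group mapping onto $\Z$ is an HNN extension of a finitely generated group. In our setting the base is finite-dimensional and semisimple, so the extension is one of Bergman's algebras \cite{berg}. Local finiteness then forces a minimal presentation to be that of a graph. The involution is needed only to make the base semisimple. We do not know whether the theorem holds over an arbitrary field for graded regular algebras with ultramatricial zero component, and we do not address the ungraded classification problem.

Section~\ref{sec2} sets up graphs, presentations of $\Z$-monoids and their algebras. Section~\ref{sec3} contains the HNN decomposition. The main theorem and its consequences are proved in Section~\ref{sec4}, and the undecidability result in Section~\ref{sec5}.

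\subsection{Notations}
Graded algebras are nonzero, unital and $\Z$-graded over a field $\K$, and modules are right modules unless stated otherwise. An algebra is \emph{locally finite} if its finitely generated subalgebras are finite-dimensional. A \emph{graded $*$-algebra} is a graded complex algebra with a conjugate-linear involution such that $A_n^*=A_{-n}$. The involution is \emph{positive definite} if $\sum a_i^*a_i=0$ implies that every $a_i$ is zero. Finite presentation always means finite presentation as an algebra. The action on $\Vgr(A)$ is ${}^n[P]=[P(-n)]$.

\section{Graphs and monoids}\label{sec2}

\subsection{Graded graphs}
A \emph{graded graph} is a finite directed graph $E$ with a map $d:E^1\to\Z$, which we extend additively to paths. The Leavitt path algebra $L_\K(E)$ is generated by the vertices, which are orthogonal idempotents, and by elements $e\in s(e)L_\K(E)r(e)$ and $e^*\in r(e)L_\K(E)s(e)$ for $e\in E^1$. The relations are
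\[
e^*f=\delta_{e,f}\,r(e),\qquad v=\sum_{s(e)=v}ee^*\quad\text{($v$ not a sink)}.
\]
We write $L_\K(E,d)$ for this algebra graded by $\deg e=-\deg e^*=d(e)$. The algebra $L_\C(E,d)$ embeds in $C^*(E)$, so its involution is positive definite. For background see \cite{lpabook}.

\begin{lemma}\label{nondeg}
The algebra $L_\K(E,d)_0$ is locally finite if and only if $(E,d)$ is nondegenerate.
\end{lemma}

\begin{proof}
A closed path of degree zero lies in $L_\K(E,d)_0$, and its powers are linearly independent. This gives one direction.

Suppose that $(E,d)$ is nondegenerate. The zero component is spanned by the monomials $\mu\nu^*$ with $r(\mu)=r(\nu)$ and $d(\mu)=d(\nu)$. Let $F$ be a finite set of these, closed under $*$, in which all paths have length at most $N$. Put $D=\max_e|d(e)|$. Monomials multiply by the rule
\[
(\mu\nu^*)(\alpha\beta^*)=
\begin{cases}
\mu\alpha'\beta^* &\text{if }\alpha=\nu\alpha',\\
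\mu(\beta\nu')^* &\text{if }\nu=\alpha\nu',\\
0&\text{otherwise.}
\end{cases}
\]
Compute a nonzero product $\alpha\beta^*$ of elements of $F$ from right to left. At each step the path $\beta$ either stays the same or is extended by at most $N$ edges. Just after an extension its degree is $d(\mu)$ for some $\mu\nu^*\in F$. Hence every initial segment of the final path $\beta$ has degree in $[-2ND,2ND]$.

By nondegeneracy, two different initial segments cannot have both the same range and the same degree. So $\beta$ has length less than $|E^0|(4ND+1)$. The multiplication rule is symmetric under $*$, so the same bound holds for $\alpha$. Thus $F$ generates a finite-dimensional algebra.
\end{proof}

\subsection{Presentations and Bergman algebras}
Let $V$ be a finite set, whose elements we call vertices. A \emph{word} is a nonempty formal sum $u=v_1(m_1)+\dots+v_a(m_a)$ with $v_i\in V$ and $m_i\in\Z$. The shifted word ${}^nu$ is obtained by adding $n$ to each $m_i$. A \emph{presentation} $\p$ consists of $V$ and a finite list of relations $u=u'$ between words. It defines a $\Z$-monoid $T(\p)$, generated by the $v(i)$ subject to all shifts of these relations.

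The \emph{Bergman algebra} $B=B_\K(\p)$ is generated by orthogonal idempotents $v\in V$ of degree zero with sum $1$, together with the entries of two matrices for each relation. For the relation
\[
v_1(m_1)+\dots+v_a(m_a)=w_1(n_1)+\dots+w_b(n_b)
\]
these are an $a\times b$ matrix $X$, with $X_{ij}\in v_iBw_j$ of degree $n_j-m_i$, and a $b\times a$ matrix $X^*$, with $(X^*)_{ji}\in w_jBv_i$ of the opposite degree. They are subject to
\[
XX^*=\diag(v_1,\dots,v_a),\qquad X^*X=\diag(w_1,\dots,w_b).
\]
Over $\C$ this is a graded $*$-algebra in which $X^*$ is the conjugate transpose of $X$. These algebras are the Leavitt path algebras of finite hypergraphs \cite{preusser}. A graded graph gives the presentation
\begin{equation}\label{graphrel}
v(0)=\sum_{s(e)=v}r(e)(d(e))\qquad\text{($v$ not a sink)},
\end{equation}
whose Bergman algebra is $L_\K(E,d)$.

For a word $u=\sum_i v_i(m_i)$ put $P_u=\bigoplus_i v_iB(-m_i)$. The graded form of Bergman's theorem \cite{berg} says that $u\mapsto[P_u]$ induces an isomorphism of $\Z$-monoids
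\begin{equation}\label{bergman}
T(\p)\cong\Vgr(B_\K(\p)).
\end{equation}
See \cite{hlp,preusser}, and \cite[Proposition 5.7]{ahls} for graphs.

Let $B[u]$ be the graded endomorphism algebra of $P_u$. It consists of the matrices $(b_{ij})$ with $b_{ij}\in v_iBv_j$, and such a matrix has degree $n$ if each $b_{ij}$ has degree $n+m_j-m_i$. Over $\C$ we give it the conjugate transpose involution. We call $u$ \emph{full} if the vertices occurring in it generate $B$ as an ideal. In that case $B[u]$ is graded Morita equivalent to $B$.

\begin{deff}
A \emph{model} of a graded $*$-algebra $A$ is a presentation $\p$ with a full word $u$ such that $A$ is graded $*$-isomorphic to $B_\C(\p)[u]$.
\end{deff}

We may of course shift a relation, exchange its two sides or reorder its terms. We need three further moves.

\begin{lemma}\label{moves}
The following moves on a pair $(\p,u)$, and their inverses, preserve fullness and the graded isomorphism class of $B_\K(\p)[u]$. Over $\C$ they preserve its graded $*$-isomorphism class.
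\begin{enumerate}[\upshape(M1)]
\item Fix a vertex $v$ and an integer $n$. Replace every $v(i)$, in $u$ and in the relations, by $v(i+n)$.
\item Given a relation $v(0)=u'$, replace one term $v(i)$, in $u$ or in a different relation, by ${}^iu'$.
\item Given a relation $v(0)=u'$ such that $v$ occurs nowhere else in $\p$ or in $u$, delete $v$ and this relation.
\end{enumerate}
In particular, if every vertex occurs in $u$, then $B_\K(\p)[u]$ is itself a Bergman algebra.
\end{lemma}

\begin{proof}
Move (M1) regrades $B$ but does not change the grading of $B[u]$.

For (M2), let $X$ be the matrix of the relation $v(0)=u'$. Its block sum with an identity matrix is a unitary of degree zero between the old word and the new one. If the word is $u$, conjugate by this unitary. If it is a side of another relation, multiply the matrix of that relation by the unitary. This is an invertible change of generators.

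For (M3), let $B'$ be the algebra of the smaller presentation. Then $B$ arises from $B'$ by adjoining an isomorphic copy of $P_{u'}$, that is, $B\cong B'[u'+\sum_{w\ne v}w(0)]$. So $B[u]\cong B'[u]$. None of the moves affects whether $P_u$ is a generator.

For the last claim, choose one occurrence of each vertex in $u$ and move it to position $0$ by (M1). For every other term $v(m)$ of $u$, add a vertex $v'$ with the relation $v'(0)=v(m)$, and replace that term by $v'(0)$. The word is now the sum of all the vertices at position $0$.
\end{proof}

\begin{lemma}\label{peirce}
Let $e_1,\dots,e_n$ be orthogonal idempotents with sum $1$ in an algebra $S$. If each $e_iSe_i$ is locally finite, then so is $S$. Consequently, if $(\p,u)$ is a model of $A$ and $A_0$ is locally finite, then $B_\C(\p)[u']_0$ is locally finite for every word $u'$.
\end{lemma}

\begin{proof}
By induction we may take $n=2$. Let $Y_{ij}\subseteq e_iSe_j$ be finite-dimensional subspaces. The algebra $S_2$ generated by $e_2$ and $Y_{22}$ is finite-dimensional. Hence so is the algebra $S_1$ generated by $e_1$, $Y_{11}$ and $Y_{12}S_2Y_{21}$. All products of elements of the $Y_{ij}$ lie in the finite-dimensional space
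\[
S_2+(\K e_1+S_2Y_{21})\,S_1\,(\K e_1+Y_{12}S_2).
\]

For the second claim, $P_{u'}$ is a graded direct summand of a finite direct sum of shifts of $P_u$, because $u$ is full. The algebra of degree zero endomorphisms of that sum has diagonal corners isomorphic to $A_0$, so it is locally finite. The algebra $B_\C(\p)[u']_0$ is a corner of it.
\end{proof}

\section{The HNN decomposition of a graded algebra}\label{sec3}

Let $A$ be a finitely presented graded algebra, and let $G$ be any finite set of homogeneous generators. The ideal of relations is graded, so it is generated by finitely many homogeneous polynomials in $G$. Choose $D\geq1$ which bounds the absolute value of the degree of each generator, and of each initial segment of each monomial in these relations. Put $n=2D$.

Let $R=M_{n+1}(A)$, with matrix units $E_{ij}$ for $0\le i,j\le n$, and grade it by
\[
\deg(aE_{ij})=\deg a-i+j.
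\]
Let $K\subseteq R_0$ be the subalgebra generated by the $E_{ii}$ and the elements $gE_{ij}$ with $g\in G$ and $\deg g=i-j$. Let $C\subseteq K$ be generated by those of these elements whose indices are at most $n-1$. Its identity is $1_C=\sum_{i<n}E_{ii}$.

The elements $t=\sum_{i<n}E_{i+1,i}$ and $t^*=\sum_{i<n}E_{i,i+1}$ have degrees $-1$ and $1$. The map $\sigma(c)=tct^*$ raises both indices by one, so it embeds $C$ in $K$.

\begin{lemma}\label{hnn}
Let $H$ be the algebra obtained from $K$ by adjoining elements $U$ and $U^*$, of degrees $-1$ and $1$, subject to
\begin{equation}\label{hnnrel}
U=U1_C,\quad U^*=1_CU^*,\quad U^*U=1_C,\quad UcU^*=\sigma(c)\quad(c\in C).
\end{equation}
The map $H\to R$ which is the inclusion on $K$ and sends $U,U^*$ to $t,t^*$ is a graded isomorphism.
\end{lemma}

\begin{proof}
In $H$ put $F_{i+1,i}=UE_{ii}$ and $F_{i,i+1}=E_{ii}U^*$ for $i<n$. By \eqref{hnnrel},
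\[
F_{i,i+1}F_{i+1,i}=E_{ii},\qquad F_{i+1,i}F_{i,i+1}=E_{i+1,i+1}.
\]
So these elements generate a complete system of matrix units $F_{ij}$ with $F_{ii}=E_{ii}$. Moreover $U=\sum_iF_{i+1,i}$ and $U^*=\sum_iF_{i,i+1}$. Hence $H=M_{n+1}(A')$, where $A'=F_{00}HF_{00}$ is generated as a unital algebra by the elements
\[
g_{ij}=F_{0i}\,(gE_{ij})\,F_{j0}\qquad(g\in G,\ \deg g=i-j).
\]
The last relation of \eqref{hnnrel}, applied to $c=gE_{ij}$, gives $g_{i+1,j+1}=g_{ij}$. So $g_{ij}$ depends only on $g$, and we call it $\tilde g$.

Let $f$ be one of the chosen relations, and put $j=D-\deg f$. For a monomial $g_1\cdots g_l$ of $f$ put $i_k=D-\deg(g_1\cdots g_k)$. These indices lie in $[0,n]$, with $i_0=D$ and $i_l=j$. Therefore
\[
\tilde g_1\cdots\tilde g_l=F_{0D}\,(g_1E_{i_0i_1})\cdots(g_lE_{i_{l-1}i_l})\,F_{j0}.
\]
The middle product is computed in $K$, where it equals $g_1\cdots g_lE_{Dj}$. Summing over the monomials of $f$ shows that the $\tilde g$ satisfy $f=0$.

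Thus $g\mapsto\tilde g$ defines a surjection $A\to A'$. Its composite with the map $A'\to A$ induced by $H\to R$ is the identity. So both maps are isomorphisms, and hence so is $H\to R$.
\end{proof}

\begin{thm}\label{model}
Let $A$ be a finitely presented graded $*$-algebra with a positive definite involution. If $A_0$ is locally finite, then $A$ has a model.
\end{thm}

\begin{proof}
Choose $G$ closed under $*$, and give $R$ the conjugate transpose involution. Then $K$ and $C$ are $*$-subalgebras. They are finite-dimensional, by Lemma~\ref{peirce} applied to $R_0$.

In $R$ the equation $x^*x=0$ implies $x=0$, so there are no nonzero self-adjoint nilpotent elements. If $x$ lies in the radical of $K$ or of $C$, then $x^*x$ is nilpotent, and so $x=0$. Hence $K$ and $C$ are semisimple. Since the involution is positive definite, they are finite-dimensional $C^*$-algebras.

Let $V$ be the set of simple blocks of $K$. Choose matrix units $f^v_{ab}$, $1\le a,b\le d_v$, with $(f^v_{ab})^*=f^v_{ba}$, such that $E_{00}$ is a sum of diagonal ones. Write $v$ for $f^v_{11}$ and put $e=\sum_{v\in V} v$.

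Choose matrix units $c^\beta_{kl}$ of the same kind for the blocks $\beta$ of $C$. For each $\beta$, decompose the two nonzero projections $\sigma(c^\beta_{11})$ and $c^\beta_{11}$ into orthogonal minimal projections of $K$:
\[
\sigma(c^\beta_{11})=\sum_iy_iy_i^*,\qquad c^\beta_{11}=\sum_jx_jx_j^*.
\]
Here $y_i,x_j\in K$ are partial isometries with $y_i^*y_i=v_i\in V$ and $x_j^*x_j=w_j\in V$, and we suppress their dependence on $\beta$. Let $\p$ have the vertex set $V$ and, for each $\beta$, the relation
\[
\sum_iv_i(0)=\sum_jw_j(-1).
\]

Let $S$ be any algebra with a unital homomorphism $K\to S$. The matrix units $f^v_{ab}$ identify $S$ with an algebra of matrices over $eSe$. Given $U,U^*\in S$ satisfying \eqref{hnnrel}, the formulas
\[
X^\beta_{ij}=y_i^*Ux_j,\qquad (X^{\beta*})_{ji}=x_j^*U^*y_i
\]
define matrices over $eSe$ which satisfy the relations of $B=B_\C(\p)$. Conversely, given such matrices, the element
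\[
U=\sum_{\beta,k,i,j}\sigma(c^\beta_{k1})\,y_iX^\beta_{ij}x_j^*\,c^\beta_{1k}
\]
and its formal adjoint satisfy \eqref{hnnrel}. These two constructions are inverse to each other, because \eqref{hnnrel} implies $Uc=\sigma(c)U$ and $cU^*=U^*\sigma(c)$.

It follows that $B[\sum_vd_v\,v(0)]$ has the universal property of the algebra $H$. By Lemma~\ref{hnn} it is isomorphic to $R$, and the formulas show that the isomorphism respects degrees and involutions. Under it, $A=E_{00}RE_{00}$ corresponds to $B[u]$ for a part $u$ of the word $\sum_vd_v\,v(0)$. This word $u$ is full, because $E_{00}$ generates $R$ as an ideal.
\end{proof}

\section{Leavitt path algebras and their talented monoids}\label{sec4}

Call a graded graph \emph{reduced} if every vertex which is not a sink carries a loop.

\begin{lemma}\label{reduce}
Let $A$ be a graded $*$-algebra with $A_0$ locally finite, and let $(\p,u)$ be a model of $A$ with the least possible number of vertices. Then $\p$ is the presentation \eqref{graphrel} of a reduced nondegenerate graded graph, up to shifting relations and exchanging their sides.
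\end{lemma}

\begin{proof}
Put $B=B_\C(\p)$. By Lemma~\ref{peirce}, every element of every algebra $B[u']_0$ is algebraic over $\C$.

We test this on ungraded left $B$-modules. Take a space $M_v$ of countably infinite dimension for each vertex $v$. For each relation we may choose an arbitrary linear isomorphism $X:\bigoplus_jM_{w_j}\to\bigoplus_iM_{v_i}$, and these choices make $\bigoplus_vM_v$ a $B$-module.

Call an idempotent operator on a space of countably infinite dimension \emph{balanced} if its kernel and image are both infinite-dimensional. Any two balanced idempotents are conjugate. For every balanced $p$ there is a balanced $q$ such that $pqp$ is not algebraic. Indeed, write the space as $Y\oplus Y$ and take
\[
p=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad q=\begin{pmatrix}a&1-a\\a&1-a\end{pmatrix},
\]
where $a$ is an operator on $Y$ which is not algebraic.

\smallskip
\emph{Step 1. Every relation has a side with just one term.} Suppose that both sides of a relation have at least two terms, and let $u'$ be its left side. Then
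\[
p=\diag(v_1,0,\dots,0),\qquad q=X\diag(w_1,0,\dots,0)X^*
\]
lie in $B[u']_0$. On $\bigoplus_iM_{v_i}$ the operator $p$ is balanced. By choosing $X$ we can make $q$ any balanced idempotent. So $pqp$ is not algebraic, a contradiction.

\smallskip
We may therefore write every relation as $v(0)=u'$. The vertex $v$ occurs in $u'$. Otherwise (M2) would remove all its other occurrences, and (M3) would give a model with fewer vertices.

\smallskip
\emph{Step 2. No two relations have the same left side.} Suppose that two relations have the left side $v(0)$. Their matrices are rows $X$ and $Z$, and we may assume that $X$ is at least as long as $Z$. We can choose the actions of $X$ and $Z$ independently.

If both rows have length at least two, put $p=X_{11}X_{11}^*$ and $q=Z_{11}Z_{11}^*$. If only $X$ has length at least two, take the same $p$ and put $q=ZpZ^*$. In both cases $p$ and $q$ lie in $vB_0v$, and they can be made to act on $M_v$ as any two balanced idempotents. So $pqp$ is not algebraic.

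If both rows have length one, then $X$ and $Z$ are homogeneous units of $vBv$. Their commutator $XZX^*Z^*$ has degree zero. Letting $X$ and $Z$ act as the generators of a free group on its group algebra shows that this commutator is not algebraic. Each case is a contradiction.

\smallskip
Now draw an edge of degree $m$ from $v$ to $w$ for each term $w(m)$ on the right side of the relation with left side $v(0)$. By Steps 1 and 2, $\p$ is the presentation of the resulting graded graph. The graph is reduced, as we saw above. It is nondegenerate by Lemma~\ref{nondeg}, since $B_0$ is locally finite.
\end{proof}

\begin{thm}\label{main}
Let $A$ be a graded $*$-algebra with a positive definite involution. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $A$ is finitely presented and $A_0$ is locally finite.
\item $A$ is graded $*$-isomorphic to $L_\C(F,d)$ for a nondegenerate graded graph $(F,d)$.
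\end{enumerate}
In {\upshape(2)} one can take $F$ to be a reduced graph $E$ together with finitely many sources, each emitting a single edge into $E$.
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1) The defining presentation of $L_\C(F,d)$ is finite, and Lemma~\ref{nondeg} applies.

(1) $\Rightarrow$ (2) By Theorem~\ref{model} and Lemma~\ref{reduce}, we have $A\cong L_\C(E,d)[u]$, where $(E,d)$ is reduced and nondegenerate and $u$ is full.

Let $W$ be the set of vertices reachable from those occurring in $u$. It is hereditary. It is also saturated, because every vertex which is not a sink carries a loop. So the ideal generated by $W$ contains no other vertex, and fullness gives $W=E^0$.

Applying (M2) to a term $v(i)$ of $u$ keeps the vertex $v$ in the word and brings in all its successors. We may therefore assume that every vertex occurs in $u$. Now apply the last paragraph of the proof of Lemma~\ref{moves}. The moves (M1) do not change the degrees of closed paths. Each new relation $v'(0)=v(m)$ adds a source which emits one edge. The result is a nondegenerate graded graph $F$ of the stated form, with $A\cong L_\C(F,d)$.
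\end{proof}

For the rest of this section we call $A$ \emph{admissible} if it is a graded $*$-algebra with a positive definite involution which satisfies (1).

We use the terminology of \cite{hsv}. An \emph{ideal} of a $\Z$-monoid is an order-ideal closed under the action. A $\Z$-monoid is \emph{cyclic} if each element is fixed by some nonzero shift. It is \emph{non-comparable} if no nonzero element is comparable with any of its nonzero shifts.

Call an ideal $I$ \emph{local} if it has a largest proper subideal $I^-$. Consider strictly increasing chains of local ideals $I$ for which $I/I^-$ is cyclic. Let $d_1$ be the largest number of terms in such a chain. Let $d_2$ be the largest number of terms in such a chain whose first term has $I^-\neq0$. Each is zero if there is no such chain.

\begin{thm}\label{growth}
Let $A$ be admissible. Then $\Vgr(A)$ has a composition series, and the following are equivalent.
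\begin{enumerate}[\upshape(1)]
\item Every composition factor of $\Vgr(A)$ is cyclic or non-comparable.
\item $A$ is isomorphic to the Leavitt path algebra of a finite graph with disjoint cycles.
\item $A$ has finite GK-dimension.
\item $A$ contains no free subalgebra on two generators.
\end{enumerate}
When they hold, $\GKdim A=\max(2d_1-1,\,2d_2)$. In particular, admissible algebras with isomorphic $\Z$-monoids $\Vgr$ have the same GK-dimension.
\end{thm}

\begin{proof}
Take $E\subseteq F$ as in Theorem~\ref{main}. By \eqref{bergman} and (M3), $T=\Vgr(A)$ has the presentation \eqref{graphrel} of $(E,d)$.

Let $W\subseteq E^0$ be hereditary. Since $E$ is reduced, one side of a relation involves only vertices of $W$ exactly when the other side does. So the words in $W$, together with $0$, form an ideal which contains no other vertex. Conversely, an ideal is generated by the vertices it contains, and these form a hereditary set. Thus the ideals of $T$ correspond to the hereditary sets.

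It follows that the local ideals correspond to the strongly connected components $S$ of $E$, where a sink counts as a component. Inclusion of local ideals corresponds to reachability. The quotient $I/I^-$ is the monoid of the subgraph on $S$. Composition series arise by adding one component at a time, so these quotients are the composition factors. There are three cases.

If $S$ is a sink, the factor is free on the shifts of one element, so it is non-comparable. If $S$ is one vertex with one loop, of degree $m\neq0$, the factor is $\mathbb N^{|m|}$ with the cyclic action.

Otherwise some $v\in S$ emits a loop $c$, of degree $m\ne0$, and another edge within $S$. In the factor we then have $v={}^mv+z$ with $z\neq0$, so the factor is not non-comparable. If ${}^kv=v$ for some $k>0$, then iterating $k$ times gives $v=v+y$ with $y\ne0$. By \eqref{bergman}, the algebra $vL_\C(S,d)_0v$ would contain a one-sided inverse which is not two-sided. This is impossible, since that algebra is locally finite by Lemma~\ref{nondeg}. So the factor is not cyclic either.

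In this third case the second edge begins a closed path $c'$ at $v$. We have $c^*c=c'^*c'=v$ and $c^*c'=c'^*c=0$, so $c$ and $c'$ generate a free subalgebra. Thus (4) excludes the third case, and so (4) implies (1). Also (1) holds exactly when the third case does not occur, that is, when $F$ has disjoint cycles. So (1) implies (2).

By \cite{aajz}, a finite graph with disjoint cycles has a Leavitt path algebra of GK-dimension $\max(2d_1'-1,2d_2')$. Here $d_1'$ is the largest length of a chain of cycles, and $d_2'$ is the largest length of a chain whose last cycle has an exit. So (2) implies (3), and (3) clearly implies (4). Finally, the description of the local ideals gives $d_1'=d_1$ and $d_2'=d_2$ for $F$.
\end{proof}

The monoid also decides whether edge degrees other than $1$ are needed.

\begin{cor}\label{standard}
Let $A$ be admissible. The following are equivalent.
\begin{enumerate}[\upshape(1)]
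\item $A$ is graded Morita equivalent to the Leavitt path algebra of a finite graph with its usual grading.
\item There is no equation ${}^na=a+z$ in $\Vgr(A)$ with $n>0$ and $z\ne0$.
\end{enumerate}
If in addition $\Vgr(A)$ has no non-comparable composition factor, the graph can be taken essential. The conjugacy class of its edge shift is then a complete graded Morita invariant of $A$.
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2) This is \cite[Lemma 4.1]{hazli}.

(2) $\Rightarrow$ (1) Take a reduced nondegenerate graph $(E,d)$ which gives a model of $A$. A cycle of degree $-n<0$ with an exit would give $v={}^{-n}v+z$ with $z\ne0$, contrary to (2). A cycle without an exit is a loop, and exchanging the sides of its relation reverses the sign of its degree. So we may assume that all cycles have positive degree.

Let $\pi(v)$ be the least degree of a path starting at $v$, the trivial path included. By (M1) we may replace $d(e)$ by $d(e)+\pi(r(e))-\pi(s(e))\geq0$. By a further use of (M1), all edges into sinks get positive degree.

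The edges of degree zero form no cycle. So if there are any, one of them ends at a vertex which is not a sink and emits only edges of positive degree. Applying (M2) to that edge lowers the number of edges of degree zero. Repeating this makes all degrees positive. Finally, the inverses of (M3) and (M2) subdivide each edge of degree $m$ into $m$ edges of degree $1$.

If $\Vgr(A)$ has no non-comparable factor, then $E$ has no sinks and every vertex carries a loop. The graph just constructed is then essential. By \cite{bd}, two essential graphs have graded Morita equivalent algebras exactly when their adjacency matrices are strong shift equivalent. By Williams' theorem \cite{williams}, this means that their edge shifts are conjugate.
\end{proof}

A graded graph $(F,d)$ gives an action of the circle on $C^*(F)$, in which $\lambda$ multiplies the edge $e$ by $\lambda^{d(e)}$.

\begin{cor}\label{cstar}
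Let $\mathcal D$ be a nonzero unital $C^*$-algebra with an action of the circle. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\mathcal D$ is equivariantly isomorphic to $C^*(F)$ for a nondegenerate graded graph $(F,d)$.
\item $\mathcal D$ has a dense, finitely presented, unital $*$-subalgebra which is spanned by eigenvectors of the action and whose fixed subalgebra is locally finite.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, take $L_\C(F,d)$. If (2) holds, the subalgebra is admissible, so it is graded $*$-isomorphic to some $L_\C(F,d)$ with $(F,d)$ nondegenerate. This isomorphism extends to an equivariant surjection $C^*(F)\to\mathcal D$. The surjection is isometric on each finite-dimensional $*$-subalgebra of $L_\C(F,d)_0$. Hence it is isometric on the closure of their union, which is the fixed-point algebra. Averaging over the circle is faithful, so the surjection is injective.
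\end{proof}

\begin{example}\label{sharp}
Finite presentation cannot be weakened to finite generation. For an infinite minimal subshift $\Omega$, let $A$ be the crossed product by $\Z$ of the algebra of locally constant complex functions on $\Omega$. Then $A$ is finitely generated, its involution is positive definite, and $A_0$ is commutative and locally finite. Such algebras can have non-integer GK-dimension \cite{nek}.

Local finiteness is needed as well. Grade $\C[x^{\pm1}]$ and $\C[x^{\pm1},y^{\pm1}]$ by $\deg x=1$ and $\deg y=0$, with $x$ and $y$ unitary. Both algebras are finitely presented, and for both $\Vgr$ is $\mathbb N$ with the trivial action. Their GK-dimensions are $1$ and $2$.
\end{example}

\section{Beyond graphs: undecidability}\label{sec5}

By Lemma~\ref{reduce}, local finiteness of the zero component is what separates Leavitt path algebras of graphs from other Bergman algebras. We now show that the larger class admits no effective graded classification. The encoding of a Turing machine by reversible relations goes back to Post \cite{post}.

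\begin{thm}\label{undec}
Let $\K$ be any field. No algorithm decides, given two presentations $\p_1$ and $\p_2$, whether $B_\K(\p_1)$ and $B_\K(\p_2)$ are graded isomorphic.
\end{thm}

\begin{proof}
Fix a deterministic Turing machine whose halting problem is undecidable. Its tape has cells $0,1,2,\dots$, and we assume that on no input does the head leave the tape. Let $\Sigma$ be its alphabet, with blank $b$. Let $Q$ be its set of states, with initial state $q_0$ and a halting state $h$ which has no instructions.

Let $\p$ have the vertex set $\Sigma\sqcup Q\sqcup\{\#,z\}$. For each instruction ``in state $q$ reading $a$, write $a'$, move by $\varepsilon=\pm1$ and enter $q'$'' it has the relation
\[
q(0)+a(0)=q'(\varepsilon)+a'(0).
\]
Its remaining relations are
\[
\#(0)=b(0)+\#(1),\qquad z(0)=z(1),\qquad h(0)+a(0)=h(0)+a(0)+z(0)\quad(a\in\Sigma).
\]
A \emph{configuration word} is a word $q(i)+\sum_{l=0}^{N-1}a_l(l)+\#(N)$ with $q\in Q$, $i\geq-1$, $N\ge0$ and $a_l\in\Sigma$. It describes a configuration whose tape is blank from cell $N$ on. At position $-1$ the machine is regarded as stuck.

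Given an input, let $s$ be a configuration word for the initial configuration. Let $j$ be a word containing each vertex other than $\#$ exactly once, at distinct negative multiples of $3$. Put $u=s+j$. Let $\p'$ be $\p$ with the extra relation $s=s$, and let $\p''$ be $\p$ with the extra relation $s=s+z(0)$.

Every vertex occurs in $u$. By Lemma~\ref{moves}, the algebras $A'=B_\K(\p')[u]$ and $A''=B_\K(\p'')[u]$ are therefore Bergman algebras, and their presentations can be computed from the input. We claim that they are graded isomorphic exactly when the machine halts.

Suppose that it halts. In $T(\p)$ the word $s$ equals a configuration word containing $h(i)+a(i)$ for some $i$ and $a$. Hence $s=s+z(0)$ in $T(\p)$. So there is an isomorphism $W:P_{s+z(0)}\to P_s$ of degree zero over $B_\K(\p)$. Let $X'$ and $X''$ be the matrices of the two extra relations. The substitution $X''\mapsto X'W$ defines a graded isomorphism $B_\K(\p'')\to B_\K(\p')$ which fixes the vertices. Thus $A'\cong A''$.

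Suppose that it does not halt. Consider the words $c+j'$, where $j'$ is $j$ with its term $z$ in any position, and $c$ is a configuration word from which the machine never reaches the state $h$. The word $u$ is one of them. We check that this set of words is closed under the relations of $\p$, applied in either direction.

The terms of $j$ are too far from each other, and from $c$, to take part in an instruction relation or in the relation for $\#$. An instruction relation replaces $c$ by a successor or a predecessor. By determinism this preserves the property of never reaching $h$. The relation for $\#$ does not change the configuration described by $c$, and $z(0)=z(1)$ only moves $z$. The relations involving $h(0)+a(0)$ never apply.

The number of terms in a word of this set is determined by the position of its single term $\#$. So $u\neq u+y$ in $T(\p')=T(\p)$ for every word $y$. By \eqref{bergman}, $P_u$ is not isomorphic to a proper direct summand of itself over $B_\K(\p')$. Hence every one-sided inverse in $A'_0$ is two-sided.

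Over $B_\K(\p'')$, on the other hand, we have $P_u\cong P_u\oplus P_{z(0)}$. So $A''_0$ contains a one-sided inverse which is not two-sided, and $A'$ and $A''$ are not graded isomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{lpabook} G. Abrams, P. Ara, M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{aajz} A. Alahmadi, H. Alsulami, S. K. Jain, E. Zelmanov, \emph{Leavitt path algebras of finite Gelfand--Kirillov dimension}, J. Algebra Appl. 11 (2012).

\bibitem{aggp} P. Ara, M. A. Gonz\'alez-Barroso, K. R. Goodearl, E. Pardo, \emph{Fractional skew monoid rings}, J. Algebra 278 (2004).

\bibitem{ahls} P. Ara, R. Hazrat, H. Li, A. Sims, \emph{Graded Steinberg algebras and their representations}, Algebra Number Theory 12 (2018).

\bibitem{arapar} P. Ara, E. Pardo, \emph{Towards a K-theoretic characterization of graded isomorphisms between Leavitt path algebras}, J. K-Theory 14 (2014).

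\bibitem{berg} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. 200 (1974).

\bibitem{bs} R. Bieri, R. Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. 53 (1978).

\bibitem{bd} B. Bilich, A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{hazli} R. Hazrat, H. Li, \emph{The talented monoid of a Leavitt path algebra}, J. Algebra 547 (2020).

\bibitem{hlp} R. Hazrat, H. Li, R. Preusser, \emph{Bergman algebras: the graded universal algebra constructions}, J. Algebra (2025).

\bibitem{hsv} R. Hazrat, A. N. Sebandal, J. P. Vilela, \emph{Graphs with disjoint cycles, classification via the talented monoid}, J. Algebra 593 (2022).

\bibitem{nek} V. Nekrashevych, \emph{Growth of \'etale groupoids and simple algebras}, Internat. J. Algebra Comput. 26 (2016).

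\bibitem{post} E. L. Post, \emph{Recursive unsolvability of a problem of Thue}, J. Symbolic Logic 12 (1947).

\bibitem{preusser} R. Preusser, \emph{Leavitt path algebras of hypergraphs}, Bull. Braz. Math. Soc. 51 (2020).

\bibitem{vas} L. Va\v{s}, \emph{Realization of graded matrix algebras as Leavitt path algebras}, arXiv:1910.05174.

\bibitem{williams} R. F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. 98 (1973); errata, 99 (1974).

\end{thebibliography}

\end{document}
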